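\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\KGL}{\mathrm{KGL}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\holim}{holim}
\renewcommand{\arraystretch}{1.3}

\title{$\R$-motivic $v_1$-periodic homotopy from the long exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
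We give a short proof of the theorem of Belmont, Isaksen, and Kong that
determines the $v_1$-periodic $\R$-motivic stable homotopy groups, with their
effective filtration and hidden extensions. The proof uses the long exact
sequence of $\psi^3-1$. It presents the answer by generators and relations
over the Milnor--Witt $K$-theory of $\R$.
\end{abstract}

\maketitle

\section{Introduction}

Classical $v_1$-periodic homotopy is computed in two steps. One finds the
action of the Adams operation $\psi^3$ on real $K$-theory, and then one takes
the kernel and cokernel of $\psi^3-1$. The $\R$-motivic version of the problem
concerns the fiber sequence
\[
L \longrightarrow \ko \xrightarrow{\ \psi^3-1\ } \ko,
\]
where $\ko$ is very effective Hermitian $K$-theory and everything is completed
at $2$.

Belmont, Isaksen, and Kong \cite{BIK} solved this problem by running the
effective spectral sequence for $L$, which has differentials of unbounded
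length. Their main result is its $E_\infty$-page, with the hidden extensions by
$\rho$, $\eta$, and $\h = 2-\rho\eta$. They point out that the long exact
sequence would also give the homotopy groups. They set it aside because they
want the effective filtration as well; see also the introduction of \cite{KQ}.

We show that the long exact sequence gives the filtration too. The effective
spectral sequence for $\ko$ collapses at $E_2$, and a diagram chase then reads
off the filtration on $\pi_{*,*}L$ from the action of $\psi^3$ on the slices of
$\ko$. No differential for $L$ has to be computed.

\subsection{Statement of the result}

Write $\Z$ for the $2$-adic integers, and put
\[
K = \Z[\rho,\eta]/(\h\rho,\h\eta), \qquad \omega = \rho\eta, \qquad
c_i = \frac{9^i-1}{2}.
\]
The homotopy of $L$ in a fixed coweight is a filtered $K$-module, graded by the
stem $s$. As in \cite{BIK}, we index the effective filtration $q$ by $f=2q-s$.
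Suppose that some elements $g$ of a $K$-module are assigned numbers $f(g)$. The
filtration that they \emph{generate} is the one in which $F^f$ is the $\Z$-span
of the elements $\rho^a\eta^b g$ with $a+b+f(g)\ge f$.

\begin{theorem}\label{thm:main}
The homotopy of $L$ vanishes in coweights less than $-1$. For $j\ge0$, it is
generated over $K$ in coweights $4j-1,\dots,4j+2$ by the elements of
Table~\ref{tab:gens}, and these elements generate the effective filtration. The
following is a complete list of relations.
\begin{enumerate}
\item In coweight $4j-1$: $(c_i\h+c_j\omega)\cdot\iota x_i=0$ for all $i$, and
\[
\rho\cdot\iota x_i=\eta^3\cdot\iota x_{i-1},\qquad
\eta\cdot\iota x_i=\rho^3\cdot\iota x_{i+1}\qquad\text{for odd } i.
\]
\item In coweight $4j$: $(2,\rho^2,\eta^2)\cdot\iota\mu_k=0$, and
$\rho z=\eta z=0$ if $j>0$.
\item In coweight $4j+1$: $(2,\rho^2,\eta^2)\cdot\iota\mu\mu_k=0$,
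$\ 2\tilde\mu_k=0$, $\ 2c_i\cdot\iota y_i=0$, and
\begin{align*}
\rho\cdot\iota y_{2k}&=0, &
\eta\cdot\iota y_{2k}&=\rho\cdot\iota\mu\mu_k, &
\rho^2\tilde\mu_k&=c_{2k}\cdot\iota y_{2k},\\
\eta\cdot\iota y_{2k+1}&=0, &
\rho\cdot\iota y_{2k+1}&=\eta\cdot\iota\mu\mu_k, &
\eta^2\tilde\mu_k&=c_{2k+1}\cdot\iota y_{2k+1}.
\end{align*}
\item In coweight $4j+2$: $(2,\rho^2,\eta^2)\cdot\mu\tilde\mu_k=0$,
$\ \rho\tilde y_0=0$, and $\eta\tilde y_0=\rho\cdot\mu\tilde\mu_0$.
\end{enumerate}
The associated graded of this filtered module is $E_\infty(L)$.
\end{theorem}

\begin{table}[ht]
\caption{Generators for $\pi_{*,*}L$: $0\le k\le j$}\label{tab:gens}
\begin{tabular}{lllll}
\hline
coweight & generator & range & $(s,f)$ & name in the style of \cite{BIK}\\
\hline
$4j-1$ & $\iota x_i$ & $0\le i\le 2j$, even & $(4i-1,1)$
 & $\iota\,\tau^{4j-2i}v_1^{2i}$\\
 & $\iota x_i$ & $0<i<2j$, odd & $(4i-1,1)$
 & $\iota\,2\tau^{4j-2i}v_1^{2i}$\\
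 & $\h^2\cdot\iota x_i$ & $0<i<2j$, odd & $(4i-1,3)$
 & $(\tau h_1)^3\,\tau^{4j-2i-2}v_1^{2i-2}$\\
$4j$ & $z$ & & $(0,0)$ & $1$ if $j=0$, and $2\tau^{4j}$ if $j>0$\\
 & $\iota\mu_k$ & & $(8k,2)$ & $\iota\,\tau h_1\,\tau^{4j-4k}v_1^{4k}$\\
$4j+1$ & $\tilde\mu_k$ & & $(8k+1,1)$ & $\tau h_1\,\tau^{4j-4k}v_1^{4k}$\\
 & $\iota\mu\mu_k$ & & $(8k+1,3)$ & $\iota(\tau h_1)^2\,\tau^{4j-4k}v_1^{4k}$\\
 & $\iota y_i$ & $0\le i\le 2j+1$ & $(4i-1,1)$
 & $\iota\,2\tau^{4j+2-2i}v_1^{2i}$\\
$4j+2$ & $\tilde y_0$ & & $(0,0)$ & $2\tau^{4j+2}$\\
 & $\mu\tilde\mu_k$ & & $(8k+2,2)$ & $(\tau h_1)^2\,\tau^{4j-4k}v_1^{4k}$\\
\hline
\end{tabular}
\end{table}

The elements $\h^2\cdot\iota x_i$ are redundant as module generators, but they
are needed to generate the filtration. Section~\ref{sec:Einfty} writes out the
$E_\infty$-page and the hidden extensions.

\subsection{Relation to earlier work}

The proof in \cite{BIK} obtains its higher differentials from the homotopy of
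the $\eta$-periodic sphere \cite{GI} and the resolution of that sphere by
Bachmann and Hopkins \cite[Theorem 1.1]{BH}. It obtains hidden extensions from
a separate computation over $\C$ and a comparison with the cofiber of $\rho$.
We use none of these, and we do not use products in $E_1(L)$. Both proofs begin
with the slices of $\ko$ from \cite{ARO}. Our other computational inputs are
the Wood sequence, two $K$-groups of $\R$, and the value of $\psi^3$ on the
Bott element. That value is established in \cite{BH} along with the operation
itself, and it is also an input to the resolution just mentioned.

The closest precedent for our method is Balderrama's computation of the
$C_2$-equivariant $K(1)$-local sphere \cite{Bal}. It proceeds from the kernel
and cokernel of $\psi^3-1$, in a periodic setting with no effective filtration.
Our use of the Wood sequence to find multiples of $\eta$, and our formulas for
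$\psi^3$, have counterparts in \cite[Section 2.2]{Bal}. Bachmann and Hopkins
use the long exact sequence after inverting $\eta$. The homotopy of $\ko$ is
known \cite{Hill,GHIR,Kong,BIK}, and we include a derivation to keep the
argument self-contained. The step that recovers the filtration on $L$ is
Proposition~\ref{prop:filt}.

\subsection{Outline}

Section~\ref{sec:background} states the results that we quote.
Section~\ref{sec:ko} computes $\pi_{*,*}\ko$ and the action of $\psi^3$.
Section~\ref{sec:L} proves Theorem~\ref{thm:main}.

\subsection{Notation}

\begin{itemize}
\item $S$ is the $2$-complete $\R$-motivic sphere. The group $\pi_{s,w}$ has
stem $s$ and coweight $s-w$. We omit $w$ when it is fixed.
\item For $X=\ko$ or $L$, we write $X^q$ and $s_qX$ for the $q$th effective
cover and slice. They are formed first and $2$-completed afterwards. We have
$X^q=X$ for $q\le0$.
\item For $f=2q-s$, we put $E_1^{s,f}(X)=\pi_s(s_qX)$, and $F^f\pi_sX$ is the
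image of $\pi_sX^q$. The \emph{class} of an element of $\pi_sX^q$ is its image
in $E_1^{s,f}(X)$.
\item The differential $d_r$ lowers stem and coweight by $1$ and raises $f$ by
$2r+1$.
\item $\varphi=\psi^3-1$, and $\iota\colon\Sigma^{-1}\ko\to L$ is the boundary
map.
\item $\Lambda=K/(2,\rho^2,\eta^2)=\F_2\{1,\rho,\eta,\omega\}$.
\item $v(i)$ is the $2$-adic valuation of $i$. Recall that $v(9^i-1)=v(i)+3$
for $i>0$.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{The ring $K$}

The elements $\rho\in\pi_{-1,-1}S$ and $\eta\in\pi_{1,1}S$ commute and satisfy
$\h\rho=\h\eta=0$ \cite{Morel}. The sign of $\rho$ is chosen so that $\h$ is
the hyperbolic form. In a non-zero stem, $K$ is a copy of $\Z$ generated by a
power of $\rho$ or $\eta$. In stem $0$ it is the completed Grothendieck--Witt
ring $G=\Z\{1,\omega\}$ of $\R$. Rank and signature identify
\[
G=\{(a,b)\in\Z\times\Z : a\equiv b \bmod 2\},\qquad \h=(2,0),\qquad
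\omega=(0,2).
\]
The element $(a,b)$ acts as $b$ on any multiple of $\rho$ or $\eta$. It acts as
$a$ on $E_\infty$-pages, because $\omega$ raises filtration.

\subsection{The effective slices of $\ko$}

The effective spectral sequence of a ring spectrum is multiplicative, naturally
in ring maps \cite{Pelaez}.

\begin{theorem}[{\cite[Section 3]{ARO}}]\label{thm:ARO}
The unit induces an equivalence from the zeroth slice of the sphere to that of
$\ko$. Over $\R$,
\[
E_1(\ko)=\Z[\rho,\eta,\mu,t,u]/(2\rho,\ 2\eta,\ 2\mu,\ \mu^2+\eta^2t+\rho^2u).
\]
The degrees $(s,f,\text{coweight})$ of $\rho,\eta,\mu,t,u$ are
\[
(-1,1,0),\quad(1,1,0),\quad(1,1,1),\quad(0,0,2),\quad(4,0,2).
\]
The differential $d_1$ vanishes on $\rho$, $\eta$, and $\mu$, while
$d_1t=\rho^2\mu$ and $d_1u=\eta^2\mu$.
\end{theorem}

In the notation of \cite{BIK}, the last four generators are $h_1$, $\tau h_1$,
$\tau^2$, and $v_1^2$. The results of \cite{ARO} hold over general fields. To
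obtain the form above, insert the coefficients $\Z[\tau^2,\rho]/2\rho$ of $H\Z$
and $\F_2[\tau,\rho]$ of $H\F_2$ \cite{Hill} into
\cite[Theorems 3.2 and 3.5]{ARO}, and use $\mathrm{Sq}^2(\tau^2)=\rho^2\tau$.
The term $\rho^2u$ in $\mu^2$ is the Bockstein term in the product formula that
follows \cite[Theorem 3.2]{ARO}; see also \cite{Kong}.

\subsection{The Wood sequence}

Let $\kgl$ be the effective cover of the algebraic $K$-theory spectrum $\KGL$.
There is a cofiber sequence \cite[Proposition 2.11]{ARO}
\begin{equation}\label{eq:wood}
\Sigma^{1,1}\ko\xrightarrow{\ \eta\ }\ko\longrightarrow\kgl
\longrightarrow\Sigma^{2,1}\ko.
\end{equation}
For $w\ge0$, the group $\pi_{s,w}\kgl$ is $\pi_{s-2w}$ of the completed
algebraic $K$-theory of $\R$, which is completed connective real topological
$K$-theory \cite{Suslin}. Thus it vanishes if $s-2w=3$. If $s-2w=1$, it is
$\R^\times/2=\Z/2$. In that case the non-zero element is $\rho$ times a power
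of the Bott element. In $\pi_{1,0}$ it is also the image of the topological
Hopf map, since a transposition has determinant $-1$.

\subsection{The Adams operation $\psi^3$}

\begin{theorem}[{\cite[Theorem 3.1 and its proof]{BH}}]\label{thm:BH}
There is a ring endomorphism $\psi^3$ of the Hermitian $K$-theory spectrum
$\KO[\frac13]$. It is compatible with the usual operation on $\KGL[\frac13]$,
which multiplies $\pi_{2i,i}$ by $3^i$. On the Bott element
$\beta\in\pi_{8,4}\KO$, it is given by
$\psi^3(\beta)=9(1+\h)^2\beta=(81,9)\beta$.
\end{theorem}

Passing to very effective covers defines $\psi^3$ on $\ko[\frac13]$, and hence
defines $L$. Taking effective covers and completing, we obtain fiber sequences
$L^q\to\ko^q\xrightarrow{\varphi}\ko^q$, compatible as $q$ varies. On slices
they give exact sequences
\begin{equation}\label{eq:E1L}
E_1^{s+1,f-1}(\ko)\xrightarrow{\varphi}E_1^{s+1,f-1}(\ko)\xrightarrow{\iota}
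E_1^{s,f}(L)\to E_1^{s,f}(\ko)\xrightarrow{\varphi}E_1^{s,f}(\ko).
\end{equation}

\subsection{Convergence}\label{sec:conv}

The slice completion of $\ko$ is its $\eta$-completion
\cite[Theorem 4.1]{ARO}. Over $\R$, the $2$-completion of a very effective
spectrum is $\eta$-complete \cite[Section 5]{BH}. Hence $\holim_q\ko^q$ is
contractible, and so is $\holim_qL^q$. In each degree, the $E_1$-pages are
finitely generated over the compact ring $\Z$, so the derived limits of the
groups of cycles vanish. By \cite[Theorem 7.1]{Boardman}, both spectral
sequences converge strongly. The same holds for the tower
$\ko^q\leftarrow\ko^{q+1}\leftarrow\cdots$ that starts at any $q$.

\section{The effective spectral sequence for $\ko$}\label{sec:ko}

\subsection{The $E_\infty$-page}

Let $P=\Z[\rho,\eta,t^2,u^2]/(2\rho,2\eta)$ and $\bar P=P/2$.

\begin{proposition}\label{prop:E2}
We have
\[
E_\infty(\ko)=E_2(\ko)=P/(\eta^4t^2+\rho^4u^2)\ \oplus\
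\Z[t^2,u^2]\{2t,2u,2tu\}\ \oplus\ \Lambda[t^2,u^2]\{\mu,\mu^2\}.
\]
In coweight $4j$ and stem $s$, put $\delta=\min_{0\le k\le j}|s-8k|$. The part
in positive filtration consists of one $\F_2$ for each $f>0$ in the list
$\delta,\delta+2,\delta+4,\dots$. Every monomial of $P$ is non-zero in
$E_\infty(\ko)$.
\end{proposition}

\begin{proof}
The differential $d_1$ is $P$-linear, and $E_1(\ko)$ is the direct sum of the
complexes
\[
\bar P\{\mu tu\}\to P\{1\}
\qquad\text{and}\qquad
P\{tu\}\to\bar P\{\mu t,\mu u\}\to P\{t,u\}\to\bar P\{\mu\}.
\]
In the first, $\mu tu\mapsto\mu^4=\eta^4t^2+\rho^4u^2$, so the map is
injective. In the second,
\[
tu\mapsto\eta^2\mu t+\rho^2\mu u,\qquad
a\mu t+b\mu u\mapsto(a\rho^2+b\eta^2)\mu^2,\qquad
at+bu\mapsto(a\rho^2+b\eta^2)\mu.
\]
In the polynomial ring $\bar P$, the solutions of $a\rho^2+b\eta^2=0$ are the
multiples of $(\eta^2,\rho^2)$. So the four homology groups of the second
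complex are
\[
2P\{tu\},\qquad 0,\qquad 2P\{t,u\}\oplus\bar P/(\rho^2,\eta^2)\{\mu^2\},\qquad
\bar P/(\rho^2,\eta^2)\{\mu\}.
\]
This gives $E_2$.

The monomial $\rho^a\eta^bt^{2j-2k}u^{2k}$ has $s=8k+b-a$ and $f=a+b$. For
given $s$ and $f$ of the same parity, there is one such monomial for each
$0\le k\le j$ with $|s-8k|\le f$. The multiples of $\eta^4t^2+\rho^4u^2$
identify consecutive ones. This gives the description of coweight $4j$ on
$E_2$.

Let $r\ge2$, and consider coweights modulo $4$. Coweight $3$ is zero.
Coweight $1$ has $f\le3$, so it receives no $d_r$. It supports none either,
since it is killed by $\rho^2$, while $\rho$ acts injectively on the positive
filtration part of coweight $0$. Hence $d_r=0$.
\end{proof}

We will use the collapse in the following form.

\begin{lemma}\label{lem:die}
An element of $\pi_s\ko^{q+1}$ that vanishes in $\pi_s\ko$ already vanishes in
$\pi_s\ko^q$.
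\end{lemma}

\begin{proof}
Suppose that its image $x\in\pi_s\ko^q$ is non-zero. By strong convergence,
there is a largest $p>q$ such that $x$ lifts to some $x'\in\pi_s\ko^p$. Since
$x'$ vanishes in $\pi_s\ko$, its class is a boundary. By the collapse, that
class is $d_1y$ for some $y\in\pi_{s+1}(s_{p-1}\ko)$. Let
$\partial y\in\pi_s\ko^p$ be the image of $y$ under the connecting map. Then
$x'-\partial y$ still maps to $x$, and it lifts to $\ko^{p+1}$. This
contradicts the choice of $p$.
\end{proof}

\subsection{The homotopy of $\ko$}

The topological Hopf map is non-zero in $\pi_{1,0}\kgl$, so it is not a
multiple of $\eta$ in $\pi_{1,0}\ko$. It is therefore detected by $\mu$, and we
call it $\mu$ as well. In particular, $2\mu=0$ in $\pi_{1,0}S$.

Choose homotopy elements $T$, $V$, $A$, $B_0$, $B_1$ detected by $t^2$, $u^2$,
$2tu$, $2t$, $2u$. For fixed $j\ge0$ and $0\le k\le j$, put
\begin{gather*}
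x_{2k}=T^{j-k}V^k,\qquad x_{2k+1}=AT^{j-k-1}V^k\quad(k<j),\\
\mu_k=\mu x_{2k},\qquad y_{2k}=B_0x_{2k},\qquad y_{2k+1}=B_1x_{2k}.
\end{gather*}
The elements $x_i$ and $y_i$ have stem $4i$ and filtration $0$. The elements
$\mu_k$ and $\mu\mu_k$ have filtrations $1$ and $2$.

Call a stem $s$ \emph{generic} if $s\notin\{0,4,\dots,8j\}$. For such $s$, let
$k$ be the index with $|s-8k|=\delta$. Let $g_s$ be whichever of
$\rho^\delta x_{2k}$ and $\eta^\delta x_{2k}$ has stem $s$.

\begin{proposition}\label{prop:ko}
For suitable $T$ and $V$, the $K$-module $\pi_{*,*}\ko$ is as follows.
\begin{enumerate}
\item Coweight $4j$ has generators $x_0,\dots,x_{2j}$ and relations
$\rho x_i=\eta^3x_{i-1}$ and $\eta x_i=\rho^3x_{i+1}$ for odd $i$. It is
$\Z\{g_s\}$ in a generic stem $s$, and it is $G\{x_i\}$ in stem $4i$ for
$0\le i\le 2j$.
\item Coweight $4j+1$ is $\bigoplus_k\Lambda\{\mu_k\}$.
\item Coweight $4j+2$ is additively
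$\bigoplus_k\Lambda\{\mu\mu_k\}\oplus\bigoplus_i\Z\{y_i\}$, with
\[
\rho y_{2k}=\eta y_{2k+1}=0,\qquad \eta y_{2k}=\rho\mu\mu_k,\qquad
\rho y_{2k+1}=\eta\mu\mu_k.
\]
\end{enumerate}
All other coweights vanish. The elements $x_i$, $y_i$, $\mu_k$, and $\mu\mu_k$
generate the filtration.
\end{proposition}

\begin{proof}
(1) On multiples of $\rho$ or $\eta$ we have $2=\omega$. So each string of
$\F_2$'s in Proposition~\ref{prop:E2} assembles to a copy of $\Z$, generated by
any element that its bottom class detects. This settles the groups in generic
stems. It also shows that $\pi_{4,0}\ko=\Z\{A,\rho^4V\}$.

Since $\pi_{5,1}\kgl=0$, multiplication by $\eta$ maps $\pi_{4,0}\ko$ onto
$\pi_{5,1}\ko=\Z\{\rho^3V\}$. As $\eta\rho^4V=2\rho^3V$, we must have
$\eta A=\lambda\rho^3V$ with $\lambda$ odd. Replace $V$ by $(1,\lambda)V$. Next
write $\rho A=\lambda'\eta^3T$. Then $\lambda'\eta^4T=\rho^4V$, so $\lambda'$
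is odd. Replace $T$ by $(1,\lambda')T$. We now have
\begin{equation}\label{eq:A}
\eta A=\rho^3V,\qquad \rho A=\eta^3T,
\end{equation}
and the stated relations follow. For either parity of $i$, the element
$\omega x_i$ generates the positive filtration part of stem $4i$. So this stem
is $\Z\{x_i,\omega x_i\}=G\{x_i\}$.

The relations rewrite a multiple of one generator as a multiple of the next
generator in the direction of its stem. This can be repeated until we reach a
$\Z$-multiple of $g_s$ or a $G$-multiple of $x_i$. Hence there are no further
relations.

(2) We know that $2\mu=0$. The products $\rho^2\mu$ and $\eta^2\mu$ lie in
groups that vanish. The claim now follows from Proposition~\ref{prop:E2}.

(3) The additive structure follows in the same way, and $\rho B_0$ and
$\eta B_1$ lie in groups that vanish. It remains to show that $\eta B_0$ and
$\rho B_1$ are non-zero, since their groups are $\F_2\{\rho\mu^2\}$ and
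$\F_2\{\eta\mu^2\}$. As $\pi_{9,3}\kgl=0$, the non-zero element $\rho\mu^2V$
lies in $\eta\cdot\pi_{8,2}\ko=\eta\cdot\Z\{B_0V\}$. So $\eta B_0\neq0$. The
element $\eta\mu^2\in\pi_{3,1}\ko$ is killed by $\eta$, so by \eqref{eq:wood}
it comes from $\pi_{5,2}\kgl=\rho\cdot\pi_{6,3}\kgl$. Thus it lies in
$\rho\cdot\pi_{4,2}\ko=\rho\cdot\Z\{B_1\}$, and $\rho B_1\ne0$.

The statement about the filtration is visible in each of the groups just
described.
\end{proof}

\subsection{The action of $\psi^3$}

\begin{proposition}\label{prop:psi}
On $E_1(\ko)$, the map $\varphi$ vanishes in positive filtration and multiplies
$t^lu^i$ by $9^i-1$. On homotopy,
\[
\varphi(x_i)=(c_i\h+c_j\omega)x_i,\qquad \varphi(y_i)=2c_iy_i,\qquad
\varphi(\mu_k)=\varphi(\mu\mu_k)=0.
\]
\end{proposition}

\begin{proof}
The classes $\rho$, $\eta$, $\mu$, and $t$ come from the sphere, so $\psi^3$
fixes them. Since $\pi_{3,1}\ko$ is finite, $\pi_{4,2}\ko=\Z\{B_1\}$ injects
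into $\pi_{4,2}\kgl$. Thus $\psi^3(B_1)=9B_1$ and $\psi^3(u)=9u$. This gives
the action on $E_1$. It also gives the action on $y_i$, whose group is
concentrated in filtration $0$.

We have $\pi_{8,4}\ko=\pi_{8,4}\KO=G\{\beta\}$, so $\psi^3(V)=(81,9)V$. The
operation also multiplies $A$ and $T$ by elements of $G$. Their first
coordinates are $9$ and $1$ by the action on $E_1$. Their second coordinates
are both $9$ by \eqref{eq:A}. Therefore
\[
\psi^3(x_i)=(9^i,9^j)\,x_i,
\]
which is the stated formula. Finally, $\psi^3$ fixes $\mu$, and
$\mu\varphi(x_{2k})=0$ because every $c_i$ is even.
\end{proof}

\section{The homotopy of $L$}\label{sec:L}

We analyze the short exact sequence of $K$-modules
\begin{equation}\label{eq:ses}
0\to\coker\varphi\xrightarrow{\ \iota\ }\pi_{*,*}L\to\ker\varphi\to0,
\end{equation}
in which $\iota$ lowers stem and coweight by $1$.

\subsection{The effective filtration}

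\begin{proposition}\label{prop:filt}
In $\pi_{s-1}L$ we have $F^f\cap\im\iota=\iota(F^{f-1})$, with two exceptions.
Both occur for $f=3$ and $s=4i$.
\begin{enumerate}
\item In coweight $4j-1$, for odd $i$ with $0<i<2j$, one must add the multiples
of $\h^2\cdot\iota x_i$.
\item In coweight $4j+1$, for $0<i\le2j+1$, one must add the multiples of
$c_i\cdot\iota y_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q=(s+f-3)/2$, so that $F^f$ is the image of $\pi_{s-1}L^{q+1}$. Let
$N\subseteq\pi_s\ko^q$ consist of the elements whose class in
$E_1^{s,f-3}(\ko)$ lies in the image of $\varphi$.

For $y\in\pi_s\ko^q$, the element $\iota y\in\pi_{s-1}L^q$ lifts to $L^{q+1}$
exactly when its class vanishes. By \eqref{eq:E1L}, this happens exactly when
$y\in N$. Conversely, suppose that an element of $\pi_{s-1}L^{q+1}$ maps into
$\im\iota\subseteq\pi_{s-1}L$. Its image in $\pi_{s-1}\ko^{q+1}$ vanishes in
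$\pi_{s-1}\ko$, and hence in $\pi_{s-1}\ko^q$ by Lemma~\ref{lem:die}. So its
image in $\pi_{s-1}L^q$ has the form $\iota y$. We conclude that
$F^f\cap\im\iota$ is the image of $\iota(N)$.

If $\varphi$ vanishes on $E_1^{s,f-3}(\ko)$, then the image of $N$ in
$\pi_s\ko$ is $F^{f-1}$. Otherwise, by Proposition~\ref{prop:psi}, we have
$f=3$ and $s=4i>0$, and the $E_1$-group is $\Z\{t^lu^i\}$. The image of $N$ is
then spanned by $F^2$ and any one element detected by an odd multiple of
$(9^i-1)t^lu^i$. In coweight $4j$ with $i$ even, we can take $\varphi(x_i)$,
which $\iota$ kills. In coweight $4j$ with $i$ odd, we can take $\h^2x_i$,
because $v(9^i-1)=3$. In coweight $4j+2$, we can take $c_iy_i$.
\end{proof}

\begin{lemma}\label{lem:low}
The group $E_1^{s,f}(L)$ vanishes if $f<0$, and also if $f=0$ and $s\ne0$.
Consequently, if $i>0$ and an element of $\pi_{4i-1}L^{2i+1}$ has non-zero
image in $E_1(\ko)$, then its image in $\pi_{4i-1}L$ is non-zero of filtration
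exactly $3$.
\end{lemma}

\begin{proof}
The vanishing follows from \eqref{eq:E1L} and Proposition~\ref{prop:psi}. The
given element has a non-zero class in $E_1^{4i-1,3}(L)$. A differential that
hits this class would start in stem $4i$ and filtration at most $0$.
\end{proof}

\subsection{Lifts from $\ko$ to $L$}

The next lemma is a standard device. With $g=2$, it is the Moore spectrum
argument familiar from Adams's construction of the $\mu$-family \cite{Adams}.

\begin{lemma}\label{lem:lift}
Suppose that $\varphi(x)=gx'$, with $x,x'\in\pi_{*,*}\ko$ and $g\in G$. Let
$\alpha\in\pi_{*,*}S$ satisfy $g\alpha=0$. Then $x\alpha$ has a lift
$\xi\in\pi_{*,*}L$ such that $\gamma\xi\in\iota(x'\cdot\pi_{*,*}S)$ for every
$\gamma\in K$ with $\gamma\alpha=0$.
\end{lemma}

\begin{proof}
Let $M$ be the fiber of $g\colon S\to S$. The maps $x$ and $x'$ extend to a map
of fiber sequences from a suspension of $M\to S\to S$ to $L\to\ko\to\ko$. Lift
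$\alpha$ to $\tilde\alpha\in\pi_{*,*}M$, and let $\xi$ be the image of
$\tilde\alpha$. If $\gamma\alpha=0$, then $\gamma\tilde\alpha$ comes from
$\Sigma^{-1}S$, which maps to $L$ by $\iota x'$.
\end{proof}

\begin{proposition}\label{prop:lifts}
\mbox{}
\begin{enumerate}
\item For $j>0$, the element $\h x_0$ has a lift $z$ with $\rho z=\eta z=0$.
\item The element $\mu_k$ has a lift $\tilde\mu_k$ with
\[
2\tilde\mu_k=0,\qquad \rho^2\tilde\mu_k=c_{2k}\cdot\iota y_{2k},\qquad
\eta^2\tilde\mu_k=c_{2k+1}\cdot\iota y_{2k+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Note that every $c_i$ is divisible by $4$.

(1) Apply Lemma~\ref{lem:lift} with $x=x_0$, $x'=c_jx_0$, $g=\omega$, and
$\alpha=\h$. Then $\rho z$ and $\eta z$ have the form $\iota(2y)$, with $y$ in
coweight $4j+1$ of $\ko$. That coweight is killed by $2$.

(2) Apply Lemma~\ref{lem:lift} with $x=x_{2k}$, $x'=\frac12\varphi(x_{2k})$,
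$g=2$, and $\alpha=\mu$. Since $x'$ is still divisible by $2$, we get
$2\tilde\mu_k=\iota(2y)$, with $y$ in stem $8k+2$ and coweight $4j+2$. That
group is also killed by $2$.

For $i=2k$ or $2k+1$, the sequence \eqref{eq:ses} shows that $\pi_{4i-1}L$ is
$\Z/2c_i\{\iota y_i\}$ in coweight $4j+1$. By Proposition~\ref{prop:filt}, its
subgroup $F^3$ is $\{0,\ c_i\cdot\iota y_i\}$.

By the vanishing in Lemma~\ref{lem:low}, $\tilde\mu_k$ lifts to $L^{4k+1}$. The
image of this lift in $E_1(\ko)$ detects $\mu_k$, so it is
$\mu t^{2j-2k}u^{2k}$. Multiply the lift by $\rho^2$ if $i=2k$, and by $\eta^2$
if $i=2k+1$. We obtain an element of $\pi_{4i-1}L^{2i+1}$ with non-zero image
in $E_1(\ko)$. For $i>0$, Lemma~\ref{lem:low} shows that it represents the
non-zero element $c_i\cdot\iota y_i$ of $F^3$. For $i=0$, both $F^3$ and $c_0$
vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
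By Proposition~\ref{prop:psi}, the cokernel of $\varphi$ is obtained from
Proposition~\ref{prop:ko} by imposing $(c_i\h+c_j\omega)x_i=0$ and $2c_iy_i=0$.

Next we find the kernel. In coweight $4j>0$, the map $\varphi$ is
multiplication by $9^j-1$ on $\Z\{g_s\}$, and by $(9^i-1,9^j-1)$ on $G\{x_i\}$.
It is injective except on $G\{x_0\}$, where the kernel is $\Z\{\h x_0\}$. So in
coweights $0$, $4j>0$, $4j+1$, and $4j+2$, the kernel is respectively
\[
K\{1\},\qquad K/(\rho,\eta)\{\h x_0\},\qquad
\bigoplus_k\Lambda\{\mu_k\},\qquad
\Z\{y_0\}\oplus\bigoplus_k\Lambda\{\mu\mu_k\}.
\]

Since $\pi_{*,*}\ko$ vanishes in coweights congruent to $3$ modulo $4$, the
sequence \eqref{eq:ses} identifies $\pi_{*,*}L$ with the cokernel in coweight
$4j-1$ and with the kernel in coweight $4j+2$. This gives (1) and (4), where
$\tilde y_0$ is the lift of $y_0$. In the other two coweights, we must lift the
generators of the kernel and evaluate its relations on the lifts. In coweight
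$0$ the kernel is free, and $z$ is any lift of $1$. The remaining cases are
Proposition~\ref{prop:lifts}. This gives (2) and (3).

Each element of Table~\ref{tab:gens} has at least the filtration shown. For
those in the image of $\iota$, this follows from Proposition~\ref{prop:filt}.
For the others, it is the least filtration that Lemma~\ref{lem:low} allows in
their stems. Conversely, let $\xi\in F^f\pi_{*,*}L$. Its image in $\ker\varphi$
has filtration at least $f$. By the description of the kernel, that image is
also the image of a combination of elements $\rho^a\eta^bg$, with $g$ in
Table~\ref{tab:gens} and $a+b+f(g)\ge f$. After subtracting this combination,
we may assume that $\xi\in F^f\cap\im\iota$. Propositions~\ref{prop:filt}
and~\ref{prop:ko} show that $\xi$ is then a combination of the same kind.

The last statement is the strong convergence of Section~\ref{sec:conv}.
\end{proof}

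\subsection{The $E_\infty$-page and hidden extensions}\label{sec:Einfty}

It remains to translate Theorem~\ref{thm:main} into the form used in
\cite{BIK}. For positive $i$ and $j$, put $e=v(i)+3$ and $n=v(j)+3$.

\begin{corollary}
The page $E_\infty(L)$ is the direct sum of the following pieces.
\begin{enumerate}
\item A copy of $\Z[\rho,\eta]/(2\rho,2\eta)$ on each of $\iota x_0$ and $z$,
for $j=0$.
\item A copy of $\Lambda$ on each of $\iota\mu_k$, $\tilde\mu_k$,
$\iota\mu\mu_k$, and $\mu\tilde\mu_k$, for $0\le k\le j$.
\item The cyclic groups of Table~\ref{tab:Einfty}.
\end{enumerate}
\end{corollary}

\begin{table}[ht]
\caption{The remaining summands of $E_\infty(L)$}\label{tab:Einfty}
\begin{tabular}{lllll}
\hline
coweight & representative & range & $(\text{stem},f)$ & group\\
\hline
$4j-1>0$ & $\omega^r\iota g_s$ & $s$ generic, $0\le r<n$
 & $(s-1,\delta+2r+1)$ & $\F_2$\\
 & $\iota x_0$ & & $(-1,1)$ & $\Z$\\
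 & $\omega^r\iota x_0$ & $0<r<n$ & $(-1,2r+1)$ & $\F_2$\\
 & $\iota x_i$ & $i>0$ even & $(4i-1,1)$ & $\Z/2^e$\\
 & $\omega^r\iota x_i$ & $i>0$ even, $0<r\le n$ & $(4i-1,2r+1)$ & $\F_2$\\
 & $\iota x_i$ & $i$ odd & $(4i-1,1)$ & $\Z/4$\\
 & $\h^2\iota x_i$ & $i$ odd & $(4i-1,3)$ & $\F_2$\\
 & $\omega^r\iota x_i$ & $i$ odd, $0<r\le n$ & $(4i-1,2r+3)$ & $\F_2$\\
$4j>0$ & $z$ & & $(0,0)$ & $\Z$\\
$4j+1$ & $\iota y_0$ & & $(-1,1)$ & $\Z$\\
 & $\iota y_i$ & $i>0$ & $(4i-1,1)$ & $\Z/2^{e-1}$\\
 & $\h^{e-1}\iota y_i$ & $i>0$ & $(4i-1,3)$ & $\F_2$\\
$4j+2$ & $\tilde y_0$ & & $(0,0)$ & $\Z$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
Consider coweight $4j-1>0$. For generic $s$, the group in stem $s-1$ is
$\Z/2^n$, and $2$ acts as $\omega$. In stem $-1$ the group is $G/\omega^n$. For
$0<i\le2j$, the element $(9^i-1,9^j-1)$ is a unit multiple of $(2^e,2^n)$, so
the group in stem $4i-1$ is $G/(\h^e+\omega^n)$. Here $\omega$ generates a
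cyclic subgroup of order $2^n$, with quotient $\Z/2^e$.

In coweight $4j+1$, the element $\iota y_i$ has order $2^e$ for $i>0$, and $\h$
acts on it as $2$. The filtrations, and all other cases, are read directly from
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:hidden}
The hidden extensions by $\rho$, $\eta$, and $\h$ in $E_\infty(L)$ are the
following.
\begin{enumerate}
\item $\h\cdot g=\omega g$ for $g=\iota\mu_k$, $\tilde\mu_k$, $\iota\mu\mu_k$,
and $\mu\tilde\mu_k$.
\item $\rho\cdot\iota x_i=\eta^3\iota x_{i-1}$ and
$\eta\cdot\iota x_i=\rho^3\iota x_{i+1}$, for odd $i$.
\item $\eta\cdot\iota y_{2k}=\rho\,\iota\mu\mu_k$,
$\ \rho\cdot\iota y_{2k+1}=\eta\,\iota\mu\mu_k$, and
$\eta\cdot\tilde y_0=\rho\,\mu\tilde\mu_0$.
\item $\h\cdot\h^{e-2}\iota y_i$ equals $\rho^2\tilde\mu_k$ for $i=2k>0$, and
$\eta^2\tilde\mu_k$ for $i=2k+1$.
\item $\h\cdot\h\,\iota x_i=\h^2\iota x_i$, for odd $i$.
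\item $\h\cdot\h^{e-1}\iota x_i=\omega^n\iota x_i$, for $i>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
These equations follow from Theorem~\ref{thm:main} and the preceding proof.
Represent the generator of each cyclic summand of $E_\infty(L)$ as above, and
represent its multiples by powers of $2$ using powers of $\h$. By the same
relations, every other product of such a representative with $\rho$, $\eta$, or
$\h$ either vanishes or raises its filtration by exactly $1$, $1$, or $0$
respectively.
\end{proof}

\begin{remark}
The name of $\h^2\iota x_{2k+1}$ in Table~\ref{tab:gens} comes from
Lemma~\ref{lem:low}. For $\tilde\mu_k$ in coweight $4j-3$, that lemma shows
that $\mu^2\tilde\mu_k$ has filtration exactly $3$. So the two elements are
detected by the same class.

With this dictionary, the thirteen hidden extensions tabulated in
\cite[Section 5.6]{BIK}, and their periodic families, are items (1)--(5) of
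Corollary~\ref{cor:hidden} together with item (6) for odd $i$. Item (6) for
even $i$ is not in that table. This comparison is with the text and tables of
the first arXiv version of \cite{BIK}, not with the individual charts.
\end{remark}

\begin{remark}
On the multiples of $\rho$ and $\eta$ in coweight $4j>0$ of $\ko$, the map
$\varphi$ is multiplication by $9^j-1$, which acts as an odd multiple of
$\omega^n$. In \cite{BIK}, this one formula appears as the family of $d_n$
differentials that start in coweights congruent to $2^{n-1}$ modulo $2^n$.
\end{remark}

\end{document}
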